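\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\univ}{\mathcal{U}}
\newcommand{\sets}{\mathcal{S}}
\newcommand{\OPT}{\mathsf{OPT}}

\title{Lossless Dynamic Set Cover with Constant Worst-Case Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A dynamic set cover (SC) algorithm maintains a cheap cover of a changing universe of at most $n$ elements, each lying in at most $f$ weighted sets. Its \emph{recourse} is the number of sets that enter or leave the cover per update. Approximation $(1+\epsilon)\ln n$, essentially the best possible in polynomial time, is known with worst-case update time $O(f\log n)$, but with no nontrivial worst-case bound on the recourse. The efficient algorithms that do have such a bound lose at least a factor of two. Solomon and Uzrad obtain $(2+\epsilon)\ln n$ with recourse proportional to the aspect ratio of the costs, and Paul and Solomon obtain $O(\log n)$ with constant recourse.

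We show that no loss is necessary. For every fixed $\epsilon>0$ and arbitrary costs, we give a deterministic algorithm with
\begin{itemize}[nosep]
\item approximation $(1+\epsilon)\ln n$,
\item worst-case recourse $O(1)$, and
\item worst-case update time $O(f\log n)$.
\end{itemize}
This settles a question left open by Paul and Solomon, and is new even for unit costs. For large $n$ the recourse bound does not depend on $\epsilon$. Up to an additive constant in the approximation, $n$ can be replaced throughout by the maximum set size.
\end{abstract}

\section{Introduction}

An instance of the set cover (SC) problem consists of a universe $\univ$ of at most $n$ elements and a family $\sets$ of $m$ sets, where $s\in\sets$ has a positive cost $\cost(s)$. We seek a cheapest subfamily that covers $\univ$. Every element lies in at most $f$ sets, and $C$ denotes the ratio between the largest and the smallest cost. The greedy algorithm has approximation ratio $\ln n+1$ \cite{Chv79}, and ratio $(1-\epsilon)\ln n$ is NP-hard to achieve \cite{DS14}.

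\paragraph{Dynamic Set Cover.}
In the dynamic problem each update inserts or deletes one element, and a cover must be available after every update. An algorithm is measured by its approximation, its \emph{update time}, and its \emph{recourse}, which counts the sets added to or removed from the cover in one update. We are interested in bounds that hold for every single update.

\paragraph{The Factor of Two.}
With low worst-case recourse, an outdated cover can only be replaced gradually. The obvious way is to add the new cover and then remove the old one, which doubles the cost for a while. For two arbitrary covers nothing better is possible \cite{SU26}, and even approximating the best transformation within a constant below $2$ is PSPACE-hard \cite{HO24}.

\paragraph{Our Focus.}
A dynamic algorithm, however, chooses its own covers. We ask whether it can choose them so that the greedy ratio is preserved at all times.

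\subsection{Prior Work}

We discuss algorithms with logarithmic approximation, known as the \emph{high-frequency regime}.

\paragraph{Near-Optimal Approximation, High Recourse.}
Approximation $(1+\epsilon)\ln n$ was first obtained with amortized bounds \cite{SU23}, and then with worst-case update time $O(f\log n/\epsilon^2)$ \cite{SUZ24}. The latter algorithm may change $\Omega(m)$ sets in one update; see \cite{BCP26}.

\paragraph{Worst-Case Recourse, Small Aspect Ratio.}
Solomon and Uzrad \cite{SU26} achieve approximation $(2+\epsilon)\ln n$ with worst-case recourse $O(C/\epsilon)$ and worst-case update time $O(f\log n/\epsilon^2+C/\epsilon)$. Independently, Bhattacharya, Cen and Panigrahi \cite{BCP26} achieve, for unit costs, approximation and worst-case recourse $O(\log n)$ in worst-case time $O(f\log^3 n)$.

\paragraph{Worst-Case Recourse, General Costs.}
Gupta, Krishnaswamy, Kumar and Panigrahi \cite{GKKP17} gave an $O(\log n)$-approximation with constant worst-case recourse in exponential time. Two recent papers give efficient algorithms. Bhattacharya, Cen, Farokhnejad and Panigrahi \cite{BCFP26} obtain approximation $O(\log n)$, recourse $O(\log^2 n)$ and update time $f\cdot\mathrm{polylog}(fn)$ for polynomially bounded $C$. The state of the art is due to Paul and Solomon \cite{PS26}: approximation $O(\log n)$, recourse $O(1)$ and update time $O(f\log n)$, all in the worst case and for any $C$. They report that their analysis can be pushed to about $50\ln n$, and they leave the following question open.

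\begin{tcolorbox}[sharp corners=all,colback=white!95!black]
\begin{question}\label{q}
Can approximation $(1+\epsilon)\ln n$ be combined with constant worst-case recourse and $O(f\log n)$ worst-case update time?
\end{question}
\end{tcolorbox}

\subsection{Our Contribution}

We show that the answer is yes. Let $\univ_t$ be the universe after update $t$, let $\Delta_t=\max_{s\in\sets}|s\cap\univ_t|$, and let $\Delta\ge2$ be a known upper bound on all $\Delta_t$. One can always take $\Delta=n$.

\begin{thm}[Main]\label{main}
There is an absolute constant $\mathsf R$ such that for every $\epsilon\in(0,1)$ there is a deterministic dynamic SC algorithm, for arbitrary costs, with approximation
\[
(1+\epsilon)\ln\Delta_t+2^{O(1/\epsilon^2)}
\]
after update $t$, worst-case recourse $\mathsf R$, and worst-case update time $2^{O(1/\epsilon^2)}\cdot f\log\Delta$.
\end{thm}

\begin{cor}[High-Frequency]\label{hf}
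For every fixed $\epsilon>0$ and all $n\ge3$, a $((1+\epsilon)\ln n)$-approximate SC can be maintained deterministically, for arbitrary costs, with worst-case recourse $O(1)$ and worst-case update time $O(f\log n)$.
\end{cor}

\noindent\textbf{Remarks.}
(1) The coefficient of $\ln n$ is optimal for polynomial update time unless P${}={}$NP, because inserting the elements one by one gives a static algorithm. The update time matches the best known for logarithmic approximation, even with amortization and unrestricted recourse.
(2) Taking $\epsilon=(\log\log n)^{-1/3}$ in Theorem~\ref{main} gives approximation $(1+o(1))\ln n$ with recourse $\mathsf R$ and update time $f\log^{1+o(1)}n$.
(3) Our update time is exponential in $1/\epsilon^2$, whereas those of \cite{SUZ24,SU26} are polynomial in $1/\epsilon$. We do not know whether this can be avoided. We also do not address the low-frequency regime, where the target approximation is $(1+\epsilon)f$.

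\medskip
The reduction of \cite[Section 6]{SUZ24} carries the result over to dominating sets. The corresponding theorem of \cite{SU26} has approximation $(2+\epsilon)\ln n$ and recourse $O(C/\epsilon)$.

\begin{cor}[Dominating Set]\label{ds}
Fix $\epsilon>0$. In a vertex-weighted graph of maximum degree at most $\Delta$ that undergoes edge updates, a $((1+\epsilon)\ln\Delta+O(1))$-approximate dominating set can be maintained deterministically with worst-case recourse $O(1)$ and worst-case update time $O(\Delta\log\Delta)$.
\end{cor}

\paragraph{Relation to Earlier Techniques.}
The robustness of greedy covers to deletions is the central tool of \cite{SU26}. Element weights that decay geometrically along a hierarchy come from \cite{GKKP17}. Cutting these weights off at $1/\log n$, and serving the expensive levels first under a fixed budget, are features of \cite{PS26}; a similar priority among suspended computations appears in \cite{BCFP26}. The new ingredients are a greedy procedure whose output can replace the previous output a small part at a time, and a rule for rejecting rebuilds that makes this procedure affordable. The proof of Theorem~\ref{main} uses no external results.

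\subsection{Organization}
Section~\ref{static} develops the static tools. Section~\ref{alg} describes the dynamic algorithm and checks its recourse, update time and feasibility. Section~\ref{approx} bounds the approximation and completes the proofs.

\section{Robust and Replaceable Covers}\label{static}

\subsection{Preliminaries}

The universe is initially empty. An inserted element comes with the list of sets containing it, and is \emph{alive} until it is deleted. A reinserted element is regarded as new. We work in the word RAM, and after scaling the costs are integers that fit in a word. Fix an integer $K\ge4$, eventually $\Theta(1/\epsilon)$, and put
\[
\lambda=2^K,\qquad \rho=\lambda^K=2^{K^2},\qquad \Lambda=\text{the least power of two with }\Lambda\ge\log_2\Delta .
\]
From now on, all constants hidden in $O(\cdot)$ are absolute.

We refer to integers $z$ as \emph{zones}. The \emph{base} of a set $s$ is $b(s)=\max\{z:\rho^z\cost(s)\le1\}$. For an element $e$, let $s_e$ be a cheapest set containing it and let $b(e)=b(s_e)$. Thus $b(s)\le b(e)$ whenever $e\in s$. In zones at or above the base, define the \emph{weight} of an element and the \emph{price} of a set by
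\[
w_z(e)=\max\{2^{b(e)-z},\,1/\Lambda\},\qquad p_z(s)=\rho^z\cost(s)+\rho^2\cdot4^{z-b(s)} .
\]
Both extend to collections by summation. We will use the inequalities
\begin{equation}\label{basic}
\tfrac1\Lambda\le w_{z+1}(e)\le w_z(e)\le\min\{1,2w_{z+1}(e)\},\qquad p_z(s)\ge\rho^2,\qquad p_{z+1}(s)\le\rho\,p_z(s).
\end{equation}
The second term of the price discourages small sets; it is what makes the recourse independent of $\epsilon$.

Whenever a collection $Q$ of elements is considered in zone $z$, its elements have base at most $z$ and were all alive at some common moment. We call $Q$ \emph{$\theta$-sparse in zone $z$} if $w_z(Q\cap s)\le\theta p_z(s)$ for all sets $s$ that meet $Q$. Sparsity parameters add under unions.

\paragraph{Sweeps.}
A \emph{sweep} of $Q$ in zone $z$ with threshold $\theta$ examines the sets that meet $Q$ one by one. If the elements of $s$ still in $Q$ have weight at least $\theta p_z(s)$, it \emph{takes} $s$, and removes these elements from $Q$ as the \emph{group} of $s$. The elements left at the end are $\theta$-sparse. A sweep runs in time $O(f|Q|)$.

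\paragraph{Packages.}
A \emph{package for zone $z$} is a list of sets $s$ with disjoint groups $G_s\subseteq s$ such that
\begin{equation}\label{pack}
w_z(G_s)\ge\max\{1,\rho^z\cost(s)\}.
\end{equation}
The \emph{singleton} $(s_e,\{e\})$ satisfies \eqref{pack} for $z=b(e)$. So does the output of a sweep in zone $z$ with threshold $1$, and, by \eqref{basic}, the output of a sweep in zone $z-1$ with threshold $2\rho$. For a package $P$ for zone $z$, we write $w(P)$ and $|P|$ for the total $w_z$-weight and the number of its elements. These values do not change when elements are later deleted.

\begin{obs}\label{height}
If a sweep in zone $z$ with threshold $2\rho$ takes $e$, then $z+1\le b(e)+\Lambda$. Moreover, $\sum_{z=b(e)}^{b(e)+\Lambda}w_z(e)\le3$ for every $e$.
\end{obs}
\begin{proof}
If $e\in G_s$, then $\Delta\ge w_z(G_s)\ge\rho^{z+1}\cost(s_e)>\rho^{z-b(e)}$, so $z-b(e)<\Lambda$. The sum is at most $1+\sum_{h=1}^{\Lambda}(2^{-h}+1/\Lambda)$.
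\end{proof}

\subsection{Robustness}

Fix an update $t$ and an optimum cover $\mathcal O$ of $\univ_t$, of cost $\OPT$. We compare everything with this one cover, including objects computed long before $t$. Define
\[
v_z(s)=\min\Big\{\rho^z\cost(s),\sqrt{\Delta_t\,\rho^z\cost(s)}\Big\}+\rho^2\cdot 4^{z-b(s)},\qquad V_z=\sum_{s\in\mathcal O:\ b(s)\le z}v_z(s).
\]
Note that $v_z(s)\ge\min\{p_z(s),\Delta_t\}$.

\begin{lem}\label{V}
We have $V_{z-1}\le V_z/2$ for all $z$. If $\univ_t\neq\emptyset$, then $\sum_z\rho^{-z}V_z\le(\log_\rho\Delta_t+3\rho^3)\,\OPT$.
\end{lem}
\begin{proof}
Both terms of $v_z(s)$ at least double from one zone to the next. For the sum, fix $s$, let $c=\cost(s)$, and recall that $\rho^{b(s)}c>1/\rho$. At most $\log_\rho\Delta_t+2$ zones $z\ge b(s)$ satisfy $\rho^zc\le\Delta_t$, and in each of them the first term of $\rho^{-z}v_z(s)$ equals $c$. Over the remaining zones the first term forms a geometric series of sum at most $2c$. The second term sums to at most $2\rho^{2-b(s)}\le2\rho^3c$.
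\end{proof}

\begin{lem}\label{sparse}
If $Q$ is $\theta$-sparse in zone $z$ and $\theta\ge1$, then $w_z(Q\cap\univ_t)\le\theta V_z$.
\end{lem}
\begin{proof}
Every element of $Q\cap\univ_t$ lies in some $s\in\mathcal O$ with $b(s)\le z$, and for such $s$ we have $w_z(Q\cap\univ_t\cap s)\le\min\{\theta p_z(s),\Delta_t\}\le\theta v_z(s)$.
\end{proof}

For $1\le j\le K$, \emph{running band $j$} on $Q$ means sweeping $Q$ repeatedly, with thresholds $\lambda^j=\theta_0>\theta_1>\dots>\theta_{K^2}=\lambda^{j-1}$. The thresholds are all numbers in this range of the form $2^\alpha(1+\beta/K)$ with integers $\alpha$ and $0\le\beta<K$. Thus $\theta_i/\theta_{i+1}\le1+1/K$. Put $\kappa=K\ln2+5$. The next lemma is the usual charging argument for greedy \cite{Chv79}.

\begin{lem}[A band is robust]\label{band}
Let $Y$ be the sets taken by running band $j$ on a $4\lambda^j$-sparse collection $Q$ in zone $z$. Then $p_z(Y)\le w_z(Q)$ and $p_z(Y)\le\kappa V_z+w_z(Q\setminus\univ_t)$.
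\end{lem}
\begin{proof}
Charge $w_z(e)/\theta_i\le w_z(e)$ to an element taken at threshold $\theta_i$. The total charge is at least $p_z(Y)$, which gives the first bound.

Let $s\in\mathcal O$ meet $Q$, and let $W_i\le\theta_ip_z(s)$ be the weight of $s$ that remains after the sweep at $\theta_i$. By summation by parts, the elements of $s$ are charged at most
\[
\frac{w_z(Q\cap s)}{\theta_0}+\sum_{i<K^2}W_i\Big(\frac1{\theta_{i+1}}-\frac1{\theta_i}\Big)\le p_z(s)\Big(4+\sum_{i<K^2}\Big(\frac{\theta_i}{\theta_{i+1}}-1\Big)\Big)\le p_z(s)\Big(4+\big(1+\tfrac1K\big)\ln\lambda\Big),
\]
where we used $x-1\le x\ln x$. This is at most $\kappa p_z(s)$. The elements of $s\cap\univ_t$ are also charged at most $\Delta_t$, and hence at most $\kappa v_z(s)$. Summing over $\mathcal O$ gives the second bound.
\end{proof}

\subsection{Computing a Compatible Cover}\label{plansec}

Let $I$ be a collection in zone $k$, with $b(e)\le k\le b(e)+\Lambda$ for all $e\in I$. Some elements carry an \emph{old label} $j\in\{1,\dots,K\}$, meaning that they are currently covered by an old band $Y_j$. We assume that the elements with old label $j$ are $2\lambda^j$-sparse.

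We want new bands that can replace the old ones one at a time. To this end, an element with old label $j$ is fed to the new band $j$ \emph{even if a higher new band has already taken it}. This enlarges the input of each band by only a constant factor. The \emph{plan} for $I$ is computed as follows.

\begin{enumerate}[label=(P\arabic*)]
\item Sweep $I$ with threshold $2\rho$. The result is a package $P^\uparrow$ for zone $k+1$. Let $J$ be the elements left, and let $Q_K=J$.
\item For $j=K,\dots,1$, run band $j$ on $Q_j\cup\{e\in J: e\text{ has old label }j\}$. Let $Y'_j$ be the sets taken and $Q_{j-1}$ the elements left. Put $R_k=Q_0$. The \emph{new label} of $e\in J\setminus R_k$ is the largest $j$ for which band $j$ took $e$.
\item For $i=k,k-1,\dots$, while $R_i\ne\emptyset$: put each $e\in R_i$ with $b(e)=i$, as a singleton, into a package $P_i$ for zone $i$. Sweep the rest of $R_i$ in zone $i-1$ with threshold $1$. Put the sets taken, with their groups, into $P_{i-1}$, and let $R_{i-1}$ be the elements left.
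\end{enumerate}
The packages $P_i$, $i\le k$, partition $R_k$. The \emph{spill} of the plan is $D=\sum_{i\le k}w_i(R_i)$.

\begin{lem}\label{plan}
The plan has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $J$ is $2\rho$-sparse, and the elements with new label $j$ are $2\lambda^j$-sparse.
\item $p_k(Y'_j)\le w_k(I)$ and $p_k(Y'_j)\le\kappa V_k+w_k(J\setminus\univ_t)$ for every $j$.
\item Every $e\in J\setminus R_k$ with old label $j$ is taken by one of the new bands $1,\dots,j$.
\item $R_k$ is $1$-sparse. For $i<k$, the elements of $P_i$ lie in $R_{i+1}$ and are $2\rho$-sparse in zone $i$. Also $w_k(R_k)+\sum_{i<k}w(P_i)\le3D$.
\item $D\le2V_k+3|R_k\setminus\univ_t|$.
\end{enumerate}
\end{lem}
\begin{proof}
The collection $Q_K=J$ is $2\lambda^K$-sparse, and $Q_j$ is $\lambda^j$-sparse for $j<K$. An element with new label $j$ belongs to $Q_j$, which proves (a). The input of band $j$ is $4\lambda^j$-sparse, so Lemma~\ref{band} gives (b). An element as in (c) is in the input of band $j$ and is not in $Q_0$, which proves (c).

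Each $R_i$ is $1$-sparse in zone $i$. For $i<k$ the elements of $P_i$ lie in $R_{i+1}$, so (d) follows from \eqref{basic}. By Lemmas~\ref{sparse} and~\ref{V}, the elements of $\univ_t$ contribute at most $\sum_{i\le k}V_i\le2V_k$ to $D$. Any other element contributes at most $3$ by Observation~\ref{height}. This proves (e).
\end{proof}

\section{The Dynamic Algorithm}\label{alg}

\subsection{Overview}

Every alive element belongs to one zone, and each zone covers its own elements. About $\log_\rho\Delta$ zones matter, and each may spend about $\ln\rho\cdot\OPT=K^2\ln2\cdot\OPT$. So a zone can afford to waste $O(K)\cdot\OPT$. In particular it can hold $K+1$ bands instead of $K$, which by Lemma~\ref{plan}(c) is enough to replace its cover.

A zone records the changes that affect it as \emph{dirt}, and computes a new plan when enough dirt has accumulated. Three difficulties arise.

First, a plan pushes elements down, and they may later come back up as new dirt. To keep this from going on forever, we \emph{reject} a plan whose spill exceeds an eighth of the dirt. By Lemma~\ref{plan}(e), a rejection certifies that the dirt is small compared with the optimum, so nothing needs to be done. The elements of $R_k$ stay in the zone as \emph{witnesses} of this fact.

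Second, a plan takes time to compute, and its packages for lower zones may be obsolete on arrival. Their sets are expensive per element. They therefore wait outside the cover until the receiving zone has checked that its dirt is small.

Third, a few heavy elements could hide many light ones that ought to climb through many zones. If the heavy ones were deleted, there would be no time for the climb. A cheap \emph{filter}, triggered by cardinality instead of weight, sends light elements up in advance.

\subsection{Algorithm}

The zones hold \emph{copies} of sets, and the output consists of the sets that have at least one copy. Adding or removing a copy is called a \emph{change}. Zone $z$ stores the following, all initially empty or zero.
\begin{itemize}
\item Bands $Y_1,\dots,Y_K$ of copies, a list of \emph{loose} copies, and a \emph{waiting list} of sets that have not been given copies yet.
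\item Its elements. An element is \emph{pinned} if it has a label or is a witness. All other elements are \emph{free}, and are marked \emph{filtered} or \emph{unfiltered}.
\item The new dirt $g_z$ and the old dirt $h_z$; we write $d_z=g_z+h_z$.
\item A bound $a_z$ on the weight of the labeled elements, and bounds $q_z$ and $r_z$ on the numbers of unfiltered and filtered elements. Deletions do not decrease these bounds.
\end{itemize}

When zone $z$ \emph{receives} a package $P$, the alive elements of $P$ join the zone as unlabeled, unfiltered elements, $g_z$ grows by $w(P)$, and $q_z$ grows by $|P|$. To \emph{promote} a package from zone $z$, we let zone $z+1$ receive it, and then add its sets one by one as loose copies of zone $z+1$. To \emph{hand down} a package to zone $i$, we let zone $i$ receive it and put its sets on the waiting list of zone $i$.

\paragraph{Updates.}
When $e$ is inserted, zone $b(e)$ receives the singleton $(s_e,\{e\})$ and gets a loose copy of $s_e$. When $e$ is deleted, it leaves its zone $z$, and $g_z$ grows by $1$.

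\paragraph{Tasks.}
A zone $k$ with no unfinished task chooses its next task by the first of the following rules that applies. It is \emph{idle} if it has no unfinished task and no rule applies.
\begin{enumerate}[label=(T\arabic*)]
\item If $g_k>(a_k+h_k)/\rho$, \textsc{Rebuild}.
\item If the waiting list is nonempty, \textsc{Commit}: turn one waiting set into a loose copy.
\item If $q_k>r_k$, \textsc{Filter}: set $q_k=0$, sweep the free elements with threshold $2\rho$, and promote the result. Mark the elements left as filtered and let $r_k$ be their number.
\end{enumerate}
A task works on a private copy of the elements present when it starts. It skips those deleted before it reads them, and its computation ignores later deletions. Elements that arrive while it runs are left for later tasks.

\paragraph{\textsc{Rebuild}.}
The task starts with a \emph{snapshot}. Let $I$ be the elements of zone $k$ and let $d=d_k$. Set $h_k=d$ and $g_k=q_k=r_k=0$, and call the current loose copies \emph{old}. Then compute the plan for $I$, stopping (P3) as soon as the running total of the spill exceeds $d/8$.

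If $D>d/8$, the rebuild is \emph{rejected}. The elements of $R_k$ become the witnesses, replacing any earlier ones. All other unlabeled elements of $I$ become unfiltered, and $q_k$ grows by their number. Nothing else changes.

If $D\le d/8$, the rebuild is \emph{accepted}. Set $h_k=0$ and $a_k=w_k(J\setminus R_k)$, discard the waiting list and all witness marks, and give the elements of $J\setminus R_k$ their new labels. Then:
\begin{enumerate}[label=(A\arabic*),nosep]
\item Promote $P^\uparrow$.
\item Let zone $k$ itself receive $P_k$, except that $g_k$ grows by $w_k(R_k)$ instead of $w(P_k)$. Add the sets of $P_k$ as loose copies.
\item Hand down the nonempty packages $P_i$, $i<k$, one at a time.
\item For $j=1,\dots,K$: add copies of the sets in $Y'_j$, then remove the copies in $Y_j$, and let $Y'_j$ be the new $Y_j$.
\item Remove the old loose copies.
\end{enumerate}

\paragraph{The Scheduler.}
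Tasks are broken into \emph{instructions}, each consisting of $O(1)$ arithmetic and pointer operations and at most one change. After handling an update, the scheduler repeatedly executes one instruction of \emph{the lowest zone that is not idle}. It stops when all zones are idle, or when it has made $\sigma$ changes, or when it has executed $\tau K^3\rho f\Lambda$ instructions. The absolute constants $\sigma$ and $\tau$ are chosen in Lemma~\ref{short}.

Thus a task advances only while all lower zones are idle. In particular, a package is handed down only to an idle zone, and its waiting sets are committed or discarded before the sender continues.

\paragraph{Data Structures.}
The elements of each kind are kept in doubly linked lists. A deletion unlinks its element at once, and a snapshot detaches the lists in one instruction. Every element points to the record of the last package that contained it, and this record stores the element's zone. Before sending a package, the sender links its alive elements and redirects their pointers. Receiving it then takes one instruction, as does discarding a waiting list.

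A sweep builds its incidence lists using one scratch pointer per set. Unfinished tasks are nested, so each set keeps its scratch pointers on a stack. Each set also counts its copies. The possible zones number at most a constant times the word size, so the lowest non-idle zone is found in constant time from a bit vector. All numbers occupy $O(1)$ words plus $O(K^2)$ bits.

\subsection{Analysis}

Elements move up only by promotion. So by Observation~\ref{height}, an element $e$ always lies in one of the zones $b(e),\dots,b(e)+\Lambda$. Together with Lemma~\ref{plan}(a), this shows that every snapshot satisfies the assumptions of Section~\ref{plansec}.

\begin{obs}[Recourse and Update Time]\label{rec}
The worst-case recourse is at most $\sigma+1$, and the worst-case update time is $2^{O(K^2)}f\log\Delta$.
\end{obs}
\begin{proof}
Handling the update itself takes $O(f)$ instructions and at most one change. Everything else is limited by the scheduler.
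\end{proof}

\begin{lem}[Legal Solution]\label{legal}
The output always covers all alive elements.
\end{lem}
\begin{proof}
We give each alive element a \emph{guard}, which is a copy containing it, and show that no guard is ever removed. When a set of a package gets its copy, that copy becomes the guard of the alive elements in its group. When (A4) has added $Y'_j$, its copies become the guards of the elements of $J\setminus R_k$ that band $j$ took. Since (A4) runs in increasing order of $j$, each labeled element ends the rebuild guarded by the band of its label.

Call an element \emph{away} if its guard belongs to another zone. An element becomes away only by moving in a package. A promoted element stops being away before the promoting task does anything else. A handed-down element has its guard in a higher zone, and the receiving zone cannot become idle while the element is still there and away. Indeed, its waiting set is either committed, or discarded by an accepted rebuild. By the end of such a rebuild, each element of the snapshot has left the zone or has a guard in it.

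Copies are removed only in (A4) and (A5), say in zone $k$. At such a moment all lower zones are idle and (A1) is complete, so every element guarded in zone $k$ belongs to zone $k$. The elements of $P_k$, and those that arrived after the snapshot, are guarded by new loose copies. It remains to consider $e\in J\setminus R_k$. If $e$ was guarded by $Y_j$, then its old label is $j$, and by Lemma~\ref{plan}(c) it gets a new guard before $Y_j$ is removed. In every case $e$ has a new guard before (A5).
\end{proof}

The following facts are immediate from the description, from \eqref{pack}, and from Lemma~\ref{plan}(a),(d). Before the first snapshot, time is counted from the beginning.

\begin{obs}[Bookkeeping]\label{book}
Suppose that zone $i$ has no unfinished task.
\begin{enumerate}[label=(\alph*),nosep]
\item $g_i$ is the dirt received since the last snapshot, and $d_i$ is the dirt received since the snapshot of the last accepted rebuild.
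\item The labeled elements weigh at most $a_i$, and the unlabeled elements weigh at most $d_i$.
\item Each loose copy of a set $s$ is backed by its own $\max\{1,\rho^i\cost(s)\}$ units of the dirt $d_i$.
\item The pinned and filtered elements together are $5\rho$-sparse.
\end{enumerate}
Moreover, a pinned element leaves its zone only by deletion or through an accepted rebuild.
\end{obs}

\section{Approximation Factor}\label{approx}

Fix an update $t$, and let ``time $t$'' be the moment at which the scheduler stops after it. We bound the cost of each zone at time $t$ in terms of the numbers $V_z$. We first treat idle zones, and then show that no zone has been busy for long.

\subsection{Idle Zones}

\begin{lem}\label{idle}
Suppose that zone $i$ is idle at some moment up to time $t$, and that $\delta$ of its elements at that moment are not in $\univ_t$. Then, at that moment:
\begin{enumerate}[label=(\alph*),nosep]
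\item $d_i=O(V_i+\delta)$ and $a_i=O(\rho V_i+\delta)$.
\item $p_i(Y_j)\le\kappa V_i+d_i+\delta$ for every band $Y_j$.
\item $q_i\le r_i\le2\rho\Lambda V_i+d_i+\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We omit the subscript $i$ on $a,d,g,h$ and $V$. Consider the elements labeled by the last accepted rebuild. They are $2\rho$-sparse, and each of them that has been deleted so far added $1$ to $d$. By Lemma~\ref{sparse},
\[
a\le2\rho V+d+\delta .
\]
If $h>0$, then the last rebuild was rejected, so $h<8D$ for its spill $D$. Each of its witnesses that has been deleted so far added $1$ to $g$. By Lemma~\ref{plan}(e),
\[
h\le16V+24(g+\delta).
\]
Since (T1) does not apply,
\[
\rho g\le a+h\le2\rho V+g+2h+\delta\le(2\rho+32)V+49g+49\delta .
\]
As $\rho\ge2^{16}$, this gives $g\le3V+\delta$. The bounds on $h$, $d$ and $a$ follow.

(b) Apply Lemma~\ref{plan}(b) to the last accepted plan. The weight of its collection $R_i$ was added to the dirt in (A2). Each labeled element that has been deleted so far added another unit. Hence $w_i(J\setminus\univ_t)\le d_i+\delta$.

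(c) We have $q_i\le r_i$ because (T3) does not apply. If $r_i>0$, then it counts a $2\rho$-sparse collection left by a filter that ran after the last snapshot. At most $2\rho\Lambda V_i$ of these elements lie in $\univ_t$, since each weighs at least $1/\Lambda$. At most $d_i+\delta$ of them do not.
\end{proof}

\subsection{Busy Periods}

Fix a zone $z$. Let $t_0$ be the last moment, up to time $t$, at which all zones $i\le z$ are idle. The \emph{busy period} runs from $t_0$ to time $t$. Let $u$ be the number of updates in it, and put
\[
B=V_z+\rho V_{z-1}+u .
\]
If the period is nonempty, it opens either with an update or with a package $P_0$ handed down from above $z$ to some zone $k\le z$. After that, no zone above $z$ executes an instruction.

Let $\delta_i$ be the number of elements that are in zone $i$ at $t_0$ and are not in $\univ_t$. Then $\sum_i\delta_i\le u$. By Lemmas~\ref{V} and~\ref{idle},
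\begin{equation}\label{init}
\sum_{i\le z}d_i(t_0)=O(B),\qquad \sum_{i\le z}a_i(t_0)=O(\rho B),\qquad \sum_{i\le z}q_i(t_0)=O(\rho\Lambda B).
\end{equation}
All elements of a snapshot taken during the period are alive at some moment of the period. So by Lemma~\ref{plan}(e), every plan of the period has
\begin{equation}\label{spill}
D\le2V_z+3u=O(B).
\end{equation}

The opening package needs care, because $w(P_0)$ may be huge on account of elements deleted before $t_0$. We call $P_0$ \emph{absorbed} if zone $k$ starts no task in the period, or if its first task is a rebuild that has not been rejected by time $t$. That rebuild, if it exists, is called \emph{special}. No waiting set of an absorbed package is committed in the period, and its contributions to $g_k$ and $q_k$ are seen by no task except the special rebuild.

\begin{cl}\label{open}
The elements of $P_0$ that are alive at $t_0$ weigh at most $2\rho V_k+u$ in zone $k$. If $P_0$ is not absorbed, then $w(P_0)=O(B)$.
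\end{cl}
\begin{proof}
The first statement follows from Lemmas~\ref{plan}(d) and~\ref{sparse}. Suppose that $P_0$ is not absorbed. If the first task of zone $k$ is not a rebuild, then (T1) failed when it started. At that moment $a_k$ and $h_k$ still had their values from $t_0$, so $w(P_0)\le g_k\le(a_k+h_k)/\rho=O(B)$ by \eqref{init}. If the first task is a rejected rebuild, then $w(P_0)\le d<8D=O(B)$ by \eqref{spill}.
\end{proof}

Let $G$ be the sum of $\sum_{i\le z}d_i(t_0)$ and all the dirt that zones $i\le z$ receive during the period, not counting $w(P_0)$ if $P_0$ is absorbed.

\begin{cl}\label{dirt}
$G=O(B)$.
\end{cl}
\begin{proof}
Give an element $e$ in a zone $i\le z$ the potential
\[
\phi(e)=\sum_{j=i+1}^{\min\{z,\,b(e)+\Lambda\}}w_j(e).
\]
An element that is deleted while a task is working on it keeps its potential until the task ends. The dirt that a promotion brings to a zone $i\le z$ equals the potential lost by the promoted elements. We have
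\begin{equation}\label{phi}
\phi(e)\le3,\qquad \phi(e)\le(z-i)\,w_i(e),\qquad \phi(e)\le w_i(e)+\frac{\min\{z-i,\Lambda\}}{\Lambda}.
\end{equation}

We first bound the potential at $t_0$. It is zero in zone $z$, so let $i<z$. By Observation~\ref{book}(d), Lemma~\ref{sparse} and the first two bounds in \eqref{phi}, the pinned and filtered elements of zone $i$ have potential at most $5\rho(z-i)V_i+3\delta_i$. The unfiltered elements weigh at most $d_i$ and number at most $q_i$. By Lemma~\ref{idle}(c) and the third bound in \eqref{phi}, their potential is at most
\[
d_i+2\rho(z-i)V_i+d_i+\delta_i .
\]
Similarly, the elements of $P_0$ that are alive at $t_0$ bring potential at most $2\rho(z-k)V_k+3u$. Lemma~\ref{V} gives $\sum_{i<z}(z-i)V_i\le4V_{z-1}$. With \eqref{init}, all this potential adds up to $O(B)$.

Let $\Sigma$ be the total spill of the rebuilds accepted during the period. An update creates at most $1$ unit of dirt and $3$ units of potential. By Lemma~\ref{plan}(d), steps (A2) and (A3) of a rebuild with spill $D$ create at most $3D$ dirt. They also create at most $D$ potential: an element handed down from zone $k'$ to zone $i$ gains $w_{i+1}(e)+\dots+w_{k'}(e)$, and it belongs to each of $R_{i+1},\dots,R_{k'}$. Using \eqref{init} and Claim~\ref{open}, we get
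\[
G\le O(B)+4\Sigma .
\]
The values $d$ of distinct accepted rebuilds, other than the special one, are disjoint portions of $G$, and each such rebuild has $D\le d/8$. The special rebuild has $D=O(B)$ by \eqref{spill}. Hence $\Sigma\le G/8+O(B)$, and so $G\le O(B)+G/2$.
\end{proof}

\begin{cl}\label{work}
There are absolute constants $c_1,c_2$, independent of $\sigma$ and $\tau$, such that if $u\ge1$, then the tasks of zones $i\le z$ make at most $c_1B$ changes and execute at most $c_2K^3\rho f\Lambda B$ instructions during the period.
\end{cl}
\begin{proof}
Define the \emph{size} of a rebuild in zone $i$ as $w_i(I)+\min\{D,d\}$. For a rebuild that is not special, Observation~\ref{book}(b) and (T1) bound the size by $a_i+2d\le(2\rho+2)g_i$, with $a_i$ and $g_i$ taken just before the snapshot. These values $g_i$ are disjoint portions of $G$. The special rebuild has size at most $a_k(t_0)+G+2\rho V_k+u+O(B)$, by Claim~\ref{open} and \eqref{spill}. So the total size of all rebuilds is $O(\rho B)$.

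\emph{Changes.} There are three kinds of copies to count.
\begin{itemize}
\item Every loose copy held by a zone $i\le z$ during the period is backed by its own unit of $G$. So there are $O(B)$ such copies.
\item A copy promoted from zone $z$ to zone $z+1$ takes with it elements of $w_z$-weight at least $\rho^3$, which do not return during the period. The elements available for this weigh at most $a_z(t_0)+G+2\rho V_z+u=O(\rho B)$. So there are $O(B)$ such copies.
\item Every copy in a band has price at least $\rho^2$. By Lemma~\ref{plan}(b), the bands created during the period have total price $O(K\rho B)$. By Lemma~\ref{idle}(b), those present at $t_0$ have total price $O(K\kappa B)$. So they contain $O(B)$ copies.
\end{itemize}
Each copy is added at most once and removed at most once, which gives $O(B)$ changes.

\emph{Instructions.} The changes, including all commits, take $O(B)$ instructions. Steps (P1) and (P2) consist of $O(K^3)$ sweeps of subsets of $I$. In (P3), the collection $R_i$ is processed only after $w_i(R_i)$ has been added to a running total that is still at most $d/8$. Every element weighs at least $1/\Lambda$. So, apart from its changes, a rebuild takes $O(K^3f\Lambda)$ instructions per unit of size, plus $O(K^3)$ overhead. The overhead is affordable, since $u\ge1$ and each non-special rebuild consumes $g_i\ge1/\Lambda$ of $G$. Thus the rebuilds take $O(K^3\rho f\Lambda B)$ instructions.

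A filter in zone $i$ handles at most $q_i+r_i<2q_i$ elements and resets $q_i$. The values $q_i$ consumed by filters have three sources. The initial values total $O(\rho\Lambda B)$ by \eqref{init}. Received packages contribute at most $\Lambda G$. Rejected rebuilds contribute at most $\Lambda$ times their total size. Thus the filters take $O(\rho f\Lambda B)$ instructions.
\end{proof}

\begin{lem}[Busy periods are short]\label{short}
Let $\sigma=\lceil4c_1\rceil$ and $\tau=\lceil4c_2\rceil$. Then $u\le V_z+\rho V_{z-1}$.
\end{lem}
\begin{proof}
Assume $u\ge1$. After each of the $u$ updates, the scheduler works only on zones $i\le z$ and stops before they are all idle. It therefore exhausts one of its two budgets. By Claim~\ref{work}, each budget is exhausted at most $B/4$ times. Hence $u\le B/2=(V_z+\rho V_{z-1}+u)/2$.
\end{proof}

\begin{lem}[Cost of a zone]\label{zone}
At time $t$, the copies of zone $z$ have total cost at most
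\[
\rho^{-z}\big(\ln\rho\cdot V_z+O(K)\cdot(V_z+\rho V_{z-1})\big).
\]
\end{lem}
\begin{proof}
Each loose copy of a set $s$ is backed by its own $\rho^z\cost(s)$ units of $G$. So the loose copies cost $O(\rho^{-z}B)$ by Claim~\ref{dirt}.

All other copies lie in at most $K+1$ bands, even in the middle of (A4). A band that was present at $t_0$ has price at most $\kappa V_z+O(B)$ by Lemma~\ref{idle}(b). A band computed later has price at most $\kappa V_z+u$ by Lemma~\ref{plan}(b). The cost of a set is at most $\rho^{-z}$ times its price, so the total cost is at most
\[
\rho^{-z}\big((K+1)\kappa V_z+O(K)\cdot B\big).
\]
Finally, $(K+1)\kappa=\ln\rho+O(K)$, and $B\le2(V_z+\rho V_{z-1})$ by Lemma~\ref{short}.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
The output is a cover by Lemma~\ref{legal}. If $\univ_t=\emptyset$, then all $V_z$ vanish and the output is empty by Lemma~\ref{zone}. Otherwise, sum Lemma~\ref{zone} over all zones. Since $\sum_z\rho^{-z}\rho V_{z-1}=\sum_z\rho^{-z}V_z$ and $\ln\rho=K^2\ln2$, Lemma~\ref{V} bounds the cost of the output by
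\[
(\ln\rho+O(K))\,(\log_\rho\Delta_t+3\rho^3)\,\OPT=\Big(\big(1+O(1/K)\big)\ln\Delta_t+2^{O(K^2)}\Big)\OPT .
\]
Choose $K=\Theta(1/\epsilon)$ large enough. Observation~\ref{rec} gives the update time, and the recourse bound $\mathsf R=\sigma+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hf}]
Apply Theorem~\ref{main} with $\Delta=n$ and with $\epsilon/2$ in place of $\epsilon$. The additive term is at most $(\epsilon/2)\ln n$ once $n$ exceeds a constant $n_0(\epsilon)$. For $3\le n\le n_0(\epsilon)$, recompute an optimum cover after each update by dynamic programming over the subsets of the universe. This takes $O(2^{n_0}n_0f)$ time and changes at most $2n_0$ sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ds}]
Each vertex serves both as a set and as an element, and the element lies in the sets of its closed neighborhood. The initial elements are inserted during preprocessing. To update an edge, delete the elements of its two endpoints and insert them again with their new lists of sets. This takes four SC updates, and all frequencies and set sizes stay at most $\Delta+1$. Now apply Theorem~\ref{main}.
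\end{proof}

\end{document}
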